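\documentclass{article}

\usepackage[paper=a4paper,left=3cm,right=3cm,top=4cm,bottom=4cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\IND}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Gaussian Width and the Smoothed Number of\\ Pareto Optimal Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The known upper bounds on the smoothed number of Pareto optimal solutions are polynomials in the number of variables, and the known lower bounds concern specially chosen solution sets. For Gaussian noise we prove bounds in both directions that hold for every finite solution set and do not involve the number of variables. Let the set have Gaussian width~$\omega$, diameter~$D$ and minimum distance~$\delta$. With $d$ random objectives and one arbitrary injective objective, the expected size of the Pareto set is $\Omega((\omega/D)^{2d})$ and $O((\omega/\delta)^{2d})$. Both bounds are attained, and both extend to the smoothed model. For two criteria they follow from an exact identity.

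As a consequence, every sufficiently large set of binary solutions has, up to a constant factor, at least as many Pareto optima as the same number of independent points. This answers a question of Goyal and Rademacher. If solutions use at most~$k$ out of~$n$ objects, then the smoothed number of Pareto optima is polynomial in~$k$ and $\log n$ rather than in~$n$. The method also applies to objectives that are non-linear in the noise. It gives a polynomial bound for multi-criteria Euclidean tours, paths and matchings when only the points are perturbed.
\end{abstract}

\section{Introduction}

A solution of a problem with several objectives is \emph{Pareto optimal} if no other solution is at least as good in all objectives and better in one. The \emph{Pareto set}~$\P$ of these solutions is what a decision maker chooses from, and its size governs the running time of many exact algorithms. It can be exponentially large, but in applications it tends to be small. We ask which properties of a given problem control its size.

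\paragraph{Multi-profit Problems}

An instance consists of a finite set $\S \subseteq \R^n$ of at least two \emph{solutions}, a \emph{weight} that is to be minimized, and \emph{profits} $p_1, \ldots, p_d$ that are to be maximized. The weight is an arbitrary function on~$\S$, which we assume to be injective. For upper bounds this is no restriction: if solutions with identical values are counted once, then breaking ties cannot shrink the Pareto set. We write $y \prec x$ if $y$ is lighter than~$x$. Thus $x \in \P$ if and only if no $y \prec x$ satisfies $p(y) \geq p(x)$, where $p = (p_1, \ldots, p_d)$ and vectors are compared componentwise.

Let $\delta$ and $D$ be the smallest and the largest Euclidean distance between two different solutions. The \emph{Gaussian width} of~$\S$ is
\[ \omega = \omega(\S) = \E \max_{x \in \S} \ip{g}{x} \,, \]
where $g$ is a standard Gaussian vector.

\paragraph{Smoothed Analysis}

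In the framework of Spielman and Teng~\cite{ST04}, an adversary chooses an instance and Gaussian noise is added to it. Our adversary chooses~$\S$, the weights, and arbitrary \emph{base profits} $\mu_j \colon \S \to \R$. The profits are
\[ p_j(x) = \mu_j(x) + \ip{g_j}{x} \,, \qquad j = 1, \ldots, d \,, \]
for independent standard Gaussian vectors $g_1, \ldots, g_d$. The base profits have \emph{range}~$R$ if $\osc_x \mu_j(x) \leq R$ for all~$j$, where $\osc$ stands for maximum minus minimum. The \emph{average case} is $\mu = 0$.

In the \emph{standard model} the objectives are linear, and coefficients from $[-1,1]$ are perturbed independently with standard deviation $\sigma \leq 1$. After scaling, this is the case $\mu_j(x) = \ip{a_j}{x}/\sigma$ with $a_j \in [-1,1]^n$. Our model also allows correlated coefficients, because every finite centered Gaussian family can be written as $(\ip{g}{x})_{x \in \S}$ for suitable vectors~$x$. Most earlier results are stated in the \emph{semi-random model}~\cite{BV04}. There the coefficients are independent and have densities on $[-1,1]$ bounded by a parameter~$\phi$, which plays the role of~$1/\sigma$.

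\paragraph{Previous Work}

For $\S \subseteq \{0,1\}^n$ and $d = 1$, Beier and V\"ocking~\cite{BV04} gave the first polynomial upper bound and a lower bound of $\Omega(n^2)$. Beier, R\"oglin and V\"ocking~\cite{BRV07} proved the upper bound $O(n^2\phi)$. For fixed $d \geq 2$, the polynomial bound of R\"oglin and Teng~\cite{RT09} was improved to $O(n^{2d}\phi^{d(d+1)/2})$ by Moitra and O'Donnell~\cite{MO12}, and to $O(n^{2d}\phi^d)$ for unimodal densities by Brunsch and R\"oglin~\cite{BR15}. R\"oglin and R\"osner~\cite{RR17} treated non-integer solutions for $d = 1$, under a condition on their coordinates. All these bounds grow polynomially with~$n$, even if the solutions are short paths in a huge network. All of them need objectives that are linear in independent random coefficients.

The starting point of this paper is the work of Brunsch and R\"oglin~\cite{BR10}, who obtained the first lower bound whose degree grows with~$d$ by repeatedly copying a Pareto set. It was later improved to $\Omega(n^{d-1.5}\phi^d)$~\cite{BGRR14}. Goyal and Rademacher~\cite{GR11} proved the bound $\Omega(n^d)$ for $\S = \{0,1\}^n$ and $d+1$ random objectives, and they transferred it to spanning trees by an embedding. They noted that it agrees with the classical value $\Theta(\log^d N)$ for $N$ independent points~\cite{BKST78}, and they suggested that the two models might be more closely connected. They also asked whether similar lower bounds hold for every sufficiently large set~$\S$.

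For $d = 1$ the Pareto optima are the records of a Gaussian sequence. Records have been studied for particular dependent sequences, such as stationary ones~\cite{FKP18}. For general Gaussian families there is related work on near-ties at the maximum~\cite{BFS24,Ota26,Shen26}.

\paragraph{Our Contribution}

For $d = 1$ we prove an identity (Theorem~\ref{thm.bi}). In the average case it shows that the squared distances between consecutive Pareto optima add up to $\Theta(\omega^2)$ in expectation, whatever the weights are. The adversary only influences how this total is divided into steps.

Our main result (Theorem~\ref{thm.multi}) concerns arbitrary~$d$. For every set~$\S$, the largest value of $\E|\P|$ that can be achieved with range~$R$ lies between
\[ \Omega\left( \Big( \frac{\omega(\omega+R)}{D^2} \Big)^{d} \right) \qquad \text{and} \qquad O\left( \Big( \frac{\omega(\omega+R)}{\delta^2} \Big)^{d} \right) . \]
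The lower bound allows $R/\omega$ to be exponential in $\omega^2/D^2$, and for $R = 0$ it holds for \emph{all} weights. For solutions of equal norm we also determine the optimal constant~$1/d!$ in the average case. Independent points are an extremal case on both sides. The theorem has the following consequences.
\begin{itemize}
\item Every sufficiently large binary solution set has $\Omega(\log^d |\S|)$ Pareto optima on average, for all weights. This answers the question of Goyal and Rademacher. For $|\S| = 2^{\Omega(n)}$ we prove it for symmetric unimodal semi-random coefficients as well.
\item If every solution has at most $k$ ones, then $\E|\P| = O((k^2 \log(en/k)/\sigma)^d)$. For small~$k$, the dependence on~$n$ is exponentially better than in earlier bounds.
\item Integrality is not needed. For subsets of the unit sphere with minimum distance at least~$\delta$, the worst possible order in the average case is exactly $(n/\delta^2)^d$.
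\end{itemize}
In Section~\ref{sec.nonlinear} we extend the upper bound to smooth non-linear functions of the noise whose gradients are separated, and we apply it to Euclidean problems.

Our upper bounds are specific to Gaussian noise, and we show that the second consequence is false in the semi-random model. The factor $(D/\delta)^{2d}$ between our two bounds cannot be removed in general. Already for $d = 1$, different weights on the same set~$\S$ attain both ends.

We use standard facts on Gaussian vectors~\cite{LT91}. If $F$ is $L$-Lipschitz, then $F(g)$ has variance at most~$L^2$ and $\E e^{\lambda(F(g) - \E F(g))} \leq e^{\lambda^2L^2/2}$ for all~$\lambda$. Hence sets $T_1, \ldots, T_N$ in a ball of radius~$r$ satisfy
\begin{equation}
\label{eq.union}
\omega(T_1 \cup \ldots \cup T_N) \leq \max_i \omega(T_i) + r\sqrt{2\ln N} \,.
\end{equation}
Write $t_+ = \max\{t,0\}$, componentwise for vectors. Since $\E\ip{g}{x-y}_+ = |x-y|/\sqrt{2\pi}$, we have $D \leq \sqrt{2\pi}\,\omega$, and adding a solution to a non-empty subset of~$\S$ increases its width by at most $D/\sqrt{2\pi}$. Translating~$\S$ changes neither $\omega$ nor $|\P|$.

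\section{The Bi-criteria Case}

In this section $d = 1$, and we omit the index~$j$. Let $x_1 \prec \ldots \prec x_K$ be the Pareto optimal solutions. We close them to a polygon by setting $x_{K+1} = x_1$.

\begin{theorem}
\label{thm.bi}
For all solution sets, weights and base profits,
\[ \E \sum_{i=1}^{K} |x_{i+1} - x_i|^2 = 2\, \E \sum_{i=2}^{K} \ip{g}{x_i - x_1} \big( p(x_i) - p(x_{i-1}) \big) \,. \]
In the average case, both sides equal $\E\sum_{i=1}^K \ip{g}{x_{i+1} - x_i}^2$ and lie between $\omega^2$ and $2(\omega^2 + D^2)$. In particular, in the average case,
\[ \frac{\omega^2}{D^2} \leq \E|\P| \leq 1 + \frac{2(\omega^2 + D^2)}{\delta^2} \,. \]
\end{theorem}

For a uniformly random order, $\E|\P|$ is the harmonic number of~$|\S|$. The two inequalities then become the classical estimate $\omega = O(D\sqrt{\log|\S|})$ and Sudakov's inequality $\omega = \Omega(\delta\sqrt{\log|\S|})$. So in both of these, $\log|\S|$ may be replaced by the expected number of records in any fixed order.

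The idea is to apply Gaussian integration by parts to the margin by which a solution beats its competitors, in the direction of the solution itself.

\begin{lemma}
\label{lem.parts}
Let $x \in \S$ and let $b \colon \R^n \to \R$ be Lipschitz. Then
\[ \E\big[ \ip{g}{x} \, (p(x) - b(g))_+ \big] = \E\big[ \ip{x}{x - \nabla b(g)} \, \IND{p(x) > b(g)} \big] \,. \]
\end{lemma}
\begin{proof}
Every Lipschitz function $F$ satisfies $\E[\ip{g}{x}F(g)] = \E\ip{x}{\nabla F(g)}$. The gradient of $F(g) = (p(x) - b(g))_+$ equals $(x - \nabla b(g))\IND{p(x) > b(g)}$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.bi}]
The solution $x_1$ is the lightest one and is therefore not random. Translate $\S$ so that $x_1 = 0$. For $x \neq x_1$ apply Lemma~\ref{lem.parts} with $b = \max_{y \prec x} p(y)$. We have $p(x) > b$ exactly if $x = x_i$ for some $i \geq 2$. In this case $b = p(x_{i-1})$ and, almost surely, $\nabla b = x_{i-1}$. Summing over~$x$ gives
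\[ \E\sum_{i=2}^K \ip{g}{x_i}\big(p(x_i) - p(x_{i-1})\big) = \E\sum_{i=2}^K \ip{x_i}{x_i - x_{i-1}} \,. \]
Since $2\ip{x_i}{x_i - x_{i-1}} = |x_i - x_{i-1}|^2 + |x_i|^2 - |x_{i-1}|^2$, the identity follows by telescoping.

For $\mu = 0$, the same telescoping turns the right-hand side of the identity into
\[ \E\Big[ p(x_K)^2 + \sum_{i=2}^K \big(p(x_i) - p(x_{i-1})\big)^2 \Big] \,. \]
The increments are positive and add up to $p(x_K)$. So this value lies between $\E\,p(x_K)^2$ and $2\,\E\,p(x_K)^2$. The variable $p(x_K) = \max_x \ip{g}{x}$ has mean~$\omega$ and variance at most~$D^2$. Finally, the sum of the squared side lengths lies between $(K-1)\delta^2$ and $KD^2$.
\end{proof}

Both inequalities are tight on one and the same set. Let $\S_{k,q}$ consist of all ways to choose one object from each of $k$ groups of $q \geq 2$ objects. Then $\omega^2 = \Theta(k^2\log q)$, $D^2 = 2k$ and $\delta^2 = 2$. A random order yields $\Theta(k\log q) = \Theta(\omega^2/D^2)$ Pareto optima. For the other end we adapt the lexicographic weights of Beier and V\"ocking~\cite{BV04}.

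\begin{proposition}
\label{prop.lex}
If $q$ is at least a suitable constant and $\S_{k,q}$ is ordered lexicographically, then $\E|\P| = \Theta(k^2\log q)$ in the average case.
\end{proposition}
\begin{proof}
Only the lower bound remains to be shown. Let $\beta = \sqrt{\ln q}$, and let $g_{(1)} > \ldots > g_{(q)}$ be the profits in one group. Call an object a record if it is more profitable than all earlier objects of its group. The object of rank~$\ell$ is a record with probability~$1/\ell$, independently of the sorted values. So the expected number of records within~$s$ of the best object, not counting that object, is
\[ h(s) = \sum_{\ell=2}^q \frac{1}{\ell} \Pr[g_{(1)} - g_{(\ell)} < s] \,. \]
Let $\Lambda(t) = -\ln\Pr[N(0,1) > t]$, which satisfies $\Lambda'(t) \geq t$. The values $\Lambda(g_{(\ell)})$ are the order statistics of independent exponential variables. Hence $\Lambda(g_{(1)}) - \Lambda(g_{(\ell)})$ is independent of $g_{(\ell)}$ and is distributed as the maximum of $\ell - 1$ such variables. For $\ell \leq q^{1/3}$ we have $g_{(\ell)} \geq \beta$ with probability at least~$1/2$. Therefore
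\[ h(s) \geq \frac12 \sum_{2 \leq \ell \leq q^{1/3}} \frac{(1 - e^{-\beta s})^{\ell-1}}{\ell} \geq c\,\beta\min\{s,\beta\} \]
for a constant $c > 0$. For the last step use the term $\ell = 2$ if $\beta s \leq 1$. Otherwise use the terms with $\ell \leq e^{\beta s}$, whose numerators are at least~$1/e$.

Let $\P_i$ be the Pareto set for the first $i$ groups. For $x \in \P_i$ let $s_x$ be the profit gap to its predecessor in~$\P_i$, with $s_x = \infty$ for the first solution. A pair $(x,u)$ belongs to $\P_{i+1}$ exactly if $x \in \P_i$ and $u$ is a record within $s_x$ of the best object of group $i+1$. Thus $\E|\P_{i+1}| - \E|\P_i| = \E\sum_{x \in \P_i} h(s_x)$.

For $0 \leq a \leq i$, the set $\P_i$ contains the solution that takes the first object in groups $1, \ldots, a$ and the best object in all other groups. Consecutive ones among these solutions differ in profit by the gap $r_a$ between the best and the first object of group~$a$. We have $r_a \geq \beta$ with probability at least~$1/2$. As $\min\{\cdot,\beta\}$ is subadditive,
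\[ \E\sum_{x \in \P_i}\min\{s_x,\beta\} \geq \beta + \sum_{a=1}^i \E\min\{r_a,\beta\} \geq (i+1)\beta/2 \,. \]
Summing over $i = 0, \ldots, k-1$ gives $\E|\P_k| \geq ck^2\beta^2/4$.
\end{proof}

This determines the order of growth for a natural problem. For the spanning trees of the complete graph on $m$ vertices, \eqref{eq.union} gives $\omega \leq m\sqrt{2\ln m}$. The trees in which half of the vertices form a fixed path and the others are attached to it as leaves are a copy of $\S_{\lfloor m/2 \rfloor, \lceil m/2 \rceil}$, and the adversary can make them the lightest trees. So for worst-case weights, the average number of Pareto optimal spanning trees is $\Theta(m^2\log m)$. The general bound $O(n^2)$ gives only $O(m^4)$.

\section{The Multi-criteria Case}

From now on $d \geq 1$ is arbitrary.

\begin{theorem}
\label{thm.multi}
There are an absolute constant $C$ and a constant $c = c(d) > 0$ such that the following holds for every solution set~$\S$.
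\begin{enumerate}
\item[(a)] For all weights and all base profits of range~$R$,
\[ \E|\P| \leq \big( C\,\omega(\omega+R)/\delta^2 \big)^d \,. \]
\item[(b)] In the average case, $\E|\P| \geq c\,(\omega/D)^{2d}$ for all weights. For every $0 \leq R \leq \omega\exp(c\,\omega^2/D^2)$ there are weights and base profits of range~$R$ with
\[ \E|\P| \geq c\,\big( \omega(\omega+R)/D^2 \big)^d \,. \]
\item[(c)] Suppose that all solutions have norm~$r$, and let $\bar D = \max\{D, \sqrt2\,r\}$. In the average case, for fixed~$d$ and $\omega/r \to \infty$, uniformly in~$\S$ and in the weights,
\[ \frac{1 - o(1)}{d!}\Big(\frac{\omega}{\bar D}\Big)^{2d} \leq \E|\P| \leq \frac{1 + o(1)}{d!}\Big(\frac{\omega}{\delta}\Big)^{2d} \,. \]
\end{enumerate}
\end{theorem}

If $\S$ consists of $N$ orthonormal vectors, then the profits of different solutions are independent, $\delta = \bar D = \sqrt2$, and $\omega^2 \sim 2\ln N$. Both sides of~(c) are then asymptotic to $(\ln N)^d/d!$, so neither constant can be improved.

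We start with the upper bound. For each solution we move the noise slightly in its own favor, which changes probabilities only by a bounded factor. We then show that the solutions that are Pareto optimal before their respective moves are far apart in one common system of modified profits. Hence there are few of them. Shifting the Gaussian measure in order to bound a packing is familiar from the proof of the dual Sudakov inequality~\cite{LT91}. The modified profits are Moreau envelopes~\cite{Mor65}.

We state the argument in the generality needed in Section~\ref{sec.nonlinear}. Let $p_j(x) = f_{j,x}(g_j)$ for twice continuously differentiable functions $f_{j,x} \colon \R^n \to \R$ whose Hessians have operator norm at most~$L$. Let $\mathcal{G}_\delta$ be the set of outcomes $(g_1, \ldots, g_d)$ with
\[ |\nabla f_{j,x}(g_j) - \nabla f_{j,y}(g_j)| \geq \delta \qquad \text{for all $j$ and all $x \neq y$} \,. \]
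For $\lambda > 0$ with $\lambda L \leq 1/2$ define
\[ T_{j,x}(\theta) = \theta + \lambda\nabla f_{j,x}(\theta) \qquad \text{and} \qquad F_{j,x}(\eta) = \min_\theta \Big( f_{j,x}(\theta) + \frac{|\eta - \theta|^2}{2\lambda} \Big) \,. \]
The function in the minimum is strongly convex. So $T_{j,x}$ is a diffeomorphism of~$\R^n$, and the minimum is attained at $\theta = T_{j,x}^{-1}(\eta)$. Let $\rho_{j,x}$ be the density of $T_{j,x}(g)$ with respect to the standard Gaussian measure.

\begin{lemma}
\label{lem.shift}
With the notation above,
\[ \E\big[ |\P| \cdot \mathbf{1}_{\mathcal{G}_\delta} \big] \leq \prod_{j=1}^d \E\Big[ \Big( 1 + \frac{4\osc_x F_{j,x}(g)}{\lambda\delta^2} \Big) \max_x \rho_{j,x}(g) \Big] \,. \]
\end{lemma}
\begin{proof}
For $\eta = (\eta_1, \ldots, \eta_d)$ let $\theta^x = (T_{j,x}^{-1}(\eta_j))_{j}$. Let $Q(\eta)$ be the set of all~$x$ such that $\theta^x \in \mathcal{G}_\delta$ and $x$ is Pareto optimal for the outcome~$\theta^x$. We change variables separately for each~$x$. For independent standard Gaussian vectors~$\eta_j$, this gives
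\begin{equation}
\label{eq.change}
\E\big[ |\P| \cdot \mathbf{1}_{\mathcal{G}_\delta} \big] = \E\sum_{x \in Q(\eta)} \prod_{j=1}^d \rho_{j,x}(\eta_j) \,.
\end{equation}
Let $y \prec x$ be two elements of $Q(\eta)$. Since $x$ is Pareto optimal for~$\theta^x$, there is an index~$j$ with $f_{j,y}(\theta^x_j) < f_{j,x}(\theta^x_j)$. Consider $H(\theta) = f_{j,y}(\theta) + |\eta_j - \theta|^2/(2\lambda)$. We have
\[ H(\theta^x_j) < F_{j,x}(\eta_j) \qquad \text{and} \qquad \nabla H(\theta^x_j) = \nabla f_{j,y}(\theta^x_j) - \nabla f_{j,x}(\theta^x_j) \,. \]
This gradient has norm at least~$\delta$, and the Hessian of $H$ has norm at most $2/\lambda$. So subtracting $(\lambda/2)\nabla H(\theta^x_j)$ from $\theta^x_j$ decreases $H$ by at least $\lambda\delta^2/4$. It follows that
\[ F_{j,y}(\eta_j) < F_{j,x}(\eta_j) - \lambda\delta^2/4 \,. \]
Hence the vectors $(F_{j,x}(\eta_j))_j$, $x \in Q(\eta)$, lie in different cells of any grid of side length $\lambda\delta^2/4$. Therefore $|Q(\eta)| \leq \prod_j (1 + 4\osc_x F_{j,x}(\eta_j)/(\lambda\delta^2))$. The claim follows from~\eqref{eq.change} and the independence of the~$\eta_j$.
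\end{proof}

For parts (b) and (c) we use Lemma~\ref{lem.parts} once per objective. Each application turns a count into a length, and together they turn $|\P|$ into a weighted volume. Let $U$ be the set of all $t \in \R^d$ such that $p(x) \geq t$ for some solution~$x$. For $t \in U$ let $x(t)$ be the lightest such solution, which is the \emph{winner} in the terminology of~\cite{BRV07}. Let $\underline p_j = \min_x p_j(x)$.

\begin{lemma}
\label{lem.volume}
\begin{enumerate}
\item[(i)] If $\ip{x}{x-y} \leq \kappa$ for all $x \in \S$ and $y \in \S \cup \{0\}$, then
\[ \E|\P| \geq \kappa^{-d}\, \E\int_U \prod_{j=1}^d \big( t_j - \mu_j(x(t)) \big)_+ \, dt \,. \]
\item[(ii)] If $\mu = 0$ and all solutions have the same norm, then
\[ \E|\P| \leq d + \Big(\frac{2}{\delta^2}\Big)^d\, \E\int_{U \cap \{t \geq \underline p\}} \prod_{j=1}^d p_j(x(t))_+ \, dt \,. \]
\end{enumerate}
\end{lemma}
\begin{proof}
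Fix $x$, and let $A$ be the set of all $t \in \R^d$ such that no $y \prec x$ satisfies $p(y) \geq t$. Then $x \in \P$ exactly if $p(x) \in A$. Moreover, $x(t) = x$ exactly if $t \in A$ and $t \leq p(x)$. For $Y \subseteq \{y : y \prec x\}$ let $b_{j,Y} = \max_{y \in Y} p_j(y)$, with $b_{j,\emptyset} = -\infty$.

Suppose that $\alpha_j$ and $\beta_j$ are random measures on~$\R$ that depend only on~$g_j$, and that
\begin{equation}
\label{eq.onedim}
\E\,\alpha_j\big((b_{j,Y},\infty)\big) \leq \E\,\beta_j\big((b_{j,Y},\infty)\big) \qquad \text{for all $j$ and all $Y$} \,.
\end{equation}
We claim that
\begin{equation}
\label{eq.product}
\E\,(\alpha_1 \otimes \cdots \otimes \alpha_d)(A) \leq \E\,(\beta_1 \otimes \cdots \otimes \beta_d)(A) \,.
\end{equation}
Indeed, fix $g_i$ and $t_i$ for all $i \neq j$. The corresponding section of~$A$ is $(b_{j,Y},\infty)$, where $Y = \{y \prec x : p_i(y) \geq t_i \text{ for all } i \neq j\}$ does not depend on~$g_j$. By Fubini's theorem and~\eqref{eq.onedim}, we can thus replace $\alpha_j$ by~$\beta_j$ for one index after the other.

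(i) Let $\alpha_j$ have density $\kappa^{-1}(t - \mu_j(x))_+\IND{t \leq p_j(x)}$, and let $\beta_j$ be the unit mass at $p_j(x)$. The gradient of $b = \max\{b_{j,Y}, \mu_j(x)\}$ lies in $\S \cup \{0\}$ almost everywhere. Lemma~\ref{lem.parts} gives
\[ \E\,\alpha_j\big((b_{j,Y},\infty)\big) \leq \kappa^{-1}\,\E\big[\ip{g_j}{x}(p_j(x) - b)_+\big] \leq \Pr[p_j(x) > b] \leq \Pr[p_j(x) > b_{j,Y}] \,. \]
This is~\eqref{eq.onedim}. Summing~\eqref{eq.product} over~$x$ proves~(i).

(ii) Let $\alpha_j$ be the unit mass at $p_j(x)$ if $p_j(x) > \underline p_j$, and zero otherwise. Let $\beta_j$ have density $2\delta^{-2}p_j(x)_+\IND{\underline p_j \leq t \leq p_j(x)}$. Put $b = \max\{b_{j,Y}, \underline p_j\}$. If $p_j(x) > b$, then almost surely $\nabla b$ is a solution $y \neq x$, and $\ip{x}{x-y} = |x-y|^2/2 \geq \delta^2/2$. Lemma~\ref{lem.parts} gives
\[ \Pr[p_j(x) > b] \leq 2\delta^{-2}\,\E\big[p_j(x)_+\,(p_j(x) - b)_+\big] \,, \]
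which is again~\eqref{eq.onedim}. Now sum~\eqref{eq.product} over~$x$. The left-hand side counts all Pareto optima except those that minimize some profit, and almost surely there are at most~$d$ of these.
\end{proof}

It remains to describe the shape of~$U$. The next lemma is a form of the Dvoretzky--Milman theorem (see~\cite{LT91}), and we include its standard proof. Let $Gx = (\ip{g_1}{x}, \ldots, \ip{g_d}{x})$.

\begin{lemma}
\label{lem.round}
For $0 < \eps \leq 1$ there is a constant $K = K(d,\eps)$ with the following property. Let $T$ be a non-empty finite set of vectors of norm at most~$r$, and let $W \geq \omega(T)$ be positive. With probability at least $1 - K\exp(-W^2/(Kr^2))$,
\begin{enumerate}
\item[(i)] $|Gx| \leq \omega(T) + \eps W$ for all $x \in T$, and
\item[(ii)] for every $t \geq 0$ with $|t| \leq \omega(T) - \eps W$ there is an $x \in T$ with $Gx \geq t$.
\end{enumerate}
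\end{lemma}
\begin{proof}
Let $w = \omega(T)$ and $\gamma = \eps^2/(24d)$. For a unit vector $u \in \R^d$, the variable $h(u) = \max_{x \in T}\ip{u}{Gx}$ has mean~$w$ and is $r$-Lipschitz in~$G$. So with the stated probability, $|h(u) - w| \leq \gamma W$ for all $u$ in a fixed $\gamma$-net of the sphere.

The function $h$ is Lipschitz with constant $M = \max_x|Gx| = \max_u h(u)$. Hence $M \leq w + \gamma W + \gamma M$, which implies $M \leq w + 4\gamma W \leq 3W$. It follows that $h(u) \geq w - 4\gamma W$ for all unit vectors~$u$. The point $x$ that attains $h(u)$ satisfies
\[ |Gx - wu|^2 \leq (w + 4\gamma W)^2 - 2w(w - 4\gamma W) + w^2 \leq 24\gamma W^2 = \eps^2W^2/d \,. \]
The bound on~$M$ gives~(i). For~(ii), add $\eps W/\sqrt d$ to all coordinates of~$t$. The result has norm at most~$w$, so it is componentwise at most $wu$ for some unit vector~$u$. The point~$x$ that attains $h(u)$ satisfies $Gx \geq t$.
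\end{proof}

We also need the following integral, which the substitution $s_j = t_j^2$ turns into the volume of a simplex:
\begin{equation}
\label{eq.simplex}
\int_{t \geq 0,\ |t| \leq a} t_1 \cdots t_d \, dt = \frac{a^{2d}}{2^d\,d!} \,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.multi}]
(a) Assume $0 \in \S$. We apply Lemma~\ref{lem.shift} with $f_{j,x}(\theta) = \mu_j(x) + \ip{\theta}{x}$ and $\lambda = 1/\omega$. The event $\mathcal{G}_\delta$ always occurs, and
\[ F_{j,x}(g) = \mu_j(x) + \ip{g}{x} - \lambda|x|^2/2 \,, \qquad \rho_{j,x}(g) = \exp\big(\lambda\ip{g}{x} - \lambda^2|x|^2/2\big) \,. \]
The variables $Z = \max_x\ip{g}{x}$ and $Z' = \max_x\ip{-g}{x}$ have mean~$\omega$ and are $D$-Lipschitz, where $D^2 \leq 2\pi\omega^2$. We have $\osc_x F_{j,x}(g) \leq R + Z + Z' + \pi\omega$ and $\max_x\rho_{j,x}(g) \leq e^{Z/\omega}$. Moreover, $\E Z^2 \leq (1 + 2\pi)\omega^2$ and $\E e^{2Z/\omega} \leq e^{2+4\pi}$. By the Cauchy--Schwarz inequality, each factor in Lemma~\ref{lem.shift} is $O(1 + \omega(\omega+R)/\delta^2)$. The term~$1$ can be dropped because $\delta^2 \leq 2\pi\omega^2$.

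(b) Assume again $0 \in \S$. Then Lemma~\ref{lem.volume}(i) holds with $\kappa = D^2$, and Lemma~\ref{lem.round} holds with $r = D$. Let $R \leq \omega\exp(\omega^2/(32dD^2))$. If $\omega/D$ is bounded in terms of~$d$, then so is $\omega(\omega+R)/D^2$, and the claim follows from $|\P| \geq 1$. So let $\omega/D$ be large.

We imitate the copy step of~\cite{BR10}. As $\S$ is given, the copies have to be found inside it. Let $M = 1 + \lfloor R/(3\omega) \rfloor \geq (\omega+R)/(4\omega)$. We claim that $\S$ can be partitioned into $M^d$ sets of width at least~$\omega/2$. Repeatedly remove an inclusion-minimal subset of width at least~$\omega/2$. Such a subset has width at most $\omega/2 + D$. If the process stopped after fewer than $M^d$ rounds, then~\eqref{eq.union} would give
\[ \omega \leq \omega/2 + D + D\sqrt{2d\ln M} \leq 3\omega/4 + (1 + \sqrt{2d})\,D \,, \]
which is false for large~$\omega/D$. After $M^d$ rounds we add the remaining solutions to the last set.

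Name the sets $\S_z$, $z \in \{0, \ldots, M-1\}^d$, and let $\mu(x) = 3\omega z$ for $x \in \S_z$. These base profits have range~$R$. Choose weights that order the sets lexicographically by~$z$ and are arbitrary within each set. For $R = 0$ there is only one set, so this covers the average case with arbitrary weights.

Fix~$z$. With probability at least $1/2$, the conclusions of Lemma~\ref{lem.round} with $W = \omega$ and $\eps = 1/4$ hold for both $\S$ and~$\S_z$. In this case consider $t = 3\omega z + s$ with $s \geq 0$ and $|s| \leq \omega/4$. Some $x \in \S_z$ satisfies $p(x) \geq t$. If $y$ belongs to an earlier set~$\S_{z'}$, then $z'_j \leq z_j - 1$ for some~$j$, and $p_j(y) \leq 3\omega(z_j - 1) + 5\omega/4 < t_j$. Hence $x(t) \in \S_z$. These regions of points~$t$ are disjoint for different~$z$. Lemma~\ref{lem.volume}(i) and~\eqref{eq.simplex} yield
\[ \E|\P| \geq \frac{M^d}{2D^{2d}} \cdot \frac{(\omega/4)^{2d}}{2^d\,d!} \geq c\,\Big(\frac{\omega(\omega+R)}{D^2}\Big)^d \,. \]

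(c) Fix $0 < \eps < 1$. Lemma~\ref{lem.volume}(i) holds with $\kappa = \bar D^2/2$. By Lemma~\ref{lem.round}, with probability $1 - o(1)$ the set $U$ contains all $t \geq 0$ with $|t| \leq (1-\eps)\omega$. As $\eps$ is arbitrary, \eqref{eq.simplex} gives the lower bound.

For the upper bound we show that $p(x(t))_+$ is close to~$t_+$. Consider the initial segments of the order~$\prec$. Their widths increase from $0$ to~$\omega$ in steps of at most $r \leq \eps\omega$. So we can select at most $2 + 1/\eps$ segments, starting with a single point and ending with~$\S$, whose consecutive widths differ by at most $2\eps\omega$. With probability $1 - o(1)$, the conclusions of Lemma~\ref{lem.round} with $W = \omega$ hold for all selected segments. Assume that they do.

For $t \in U$ let $T$ be the first selected segment with $\omega(T) \geq |t_+| + \eps\omega$, or $T = \S$ if there is none. In both cases $x(t) \in T$ and $\omega(T) \leq |t_+| + 3\eps\omega$. So $v = p(x(t))_+$ satisfies $|v| \leq |t_+| + 4\eps\omega$ and $|v| \leq (1+\eps)\omega$. Since $v \geq t_+ \geq 0$,
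\[ |v - t_+|^2 \leq |v|^2 - |t_+|^2 \leq 16\eps\omega^2 \,. \]
The integrand in Lemma~\ref{lem.volume}(ii) is therefore at most $\prod_j (t_j)_+ + O(\sqrt\eps\,\omega^d)$. All points of the domain lie in $[-2\omega,2\omega]^d$ and satisfy $|t_+| \leq (1+\eps)\omega$. By~\eqref{eq.simplex}, the integral is at most $(1 + O(\sqrt\eps))\,\omega^{2d}/(2^dd!)$.

For every outcome the integral is at most $2^dX^{2d}$, where $X = \max_{j,x}|p_j(x)|$. Gaussian concentration gives $\E X^{4d} = O(\omega^{4d})$. By the Cauchy--Schwarz inequality, the exceptional event contributes only $o(\omega^{2d})$. The additive term~$d$ is negligible because $\delta \leq 2r$. Letting $\eps \to 0$ completes the proof.
\end{proof}

We now turn to binary problems. The constants below may depend on $d$, $\eps$ and~$\phi$.

\begin{corollary}
\label{cor.binary}
Let $\S \subseteq \{0,1\}^n$, let every solution have at most $k \leq n$ ones, and let $\eps > 0$. The following holds for all weights.
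\begin{enumerate}
\item[(a)] In the standard model, $\E|\P| = O\big( k^{2d}\,( \ln\frac{en}{k} + \frac1\sigma\sqrt{\ln\frac{en}{k}}\, )^d \big)$.
\item[(b)] If $|\S| \geq (en/k)^{\eps k}$, then $\E|\P| = \Omega(\log^d|\S|)$ in the average case.
\item[(c)] If $|\S| \geq 2^{\eps n}$, then $\E|\P| = \Omega(n^d)$ in the semi-random model, for all densities that are symmetric about~$0$ and unimodal.
\end{enumerate}
\end{corollary}

Part~(b) covers all sets of size $2^{\Omega(n)}$. It also covers the spanning trees, the tours and the perfect matchings of the complete graph, and every subfamily whose size is a fixed power of their number.

\begin{proof}
(a) We have $|\S| \leq (en/k)^k$, so \eqref{eq.union} gives $\omega \leq k\sqrt{2\ln(en/k)}$. Apply Theorem~\ref{thm.multi}(a) with $\delta \geq 1$ and $R = 2k/\sigma$.

(b) Choose $0 < \alpha < 1$ with $\alpha(1 + \ln(1/\alpha)) \leq \eps/2$. A Hamming ball of radius $\alpha k$ has at most $(en/(\alpha k))^{\alpha k} \leq |\S|^{1/2}$ points. So $\S$ contains $|\S|^{1/2}$ points with pairwise Euclidean distances at least $\sqrt{\alpha k}$. Sudakov's inequality gives $\omega^2 = \Omega(k\log|\S|)$. Apply Theorem~\ref{thm.multi}(b) with $D^2 \leq 2k$.

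(c) Replace $x$ by $2x - (1, \ldots, 1)$, which does not change the Pareto set. Let $g_j$ now denote the semi-random coefficient vectors. A symmetric unimodal density $f$ on $[-1,1]$ satisfies $\int_{|u|}^1 vf(v)\,dv \leq f(u)/2$. So integration by parts for a coefficient~$u$ takes the form $\E[uF(u)] = \E[\tau(u)F'(u)]$ with a function $0 \leq \tau \leq 1/2$. In Lemma~\ref{lem.parts}, the factor $\ip{x}{x-y}$ with $y = \nabla b$ is thus replaced by $\sum_i\tau_ix_i(x_i - y_i)$. This is at most~$n$ for $y \in \S \cup \{0\}$. Hence Lemma~\ref{lem.volume}(i) holds with $\kappa = n$ and $\mu = 0$. It suffices to show that, for large~$n$ and with probability at least~$1/2$, some solution has profit $\Omega(n)$ in all objectives.

By the Sauer--Shelah lemma~\cite{Sau72}, there are $\Omega(n)$ coordinates on which $\S$ realizes all sign patterns. Split them into parts $I_1, \ldots, I_d$ of nearly equal size. Choose $x \in \S$ with $x_i = \operatorname{sign}(g_{j,i})$ for all $j$ and $i \in I_j$, as a function of these signs only. Then
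\[ p_j(x) = \sum_{i \in I_j}|g_{j,i}| + \sum_{i \notin I_j}g_{j,i}x_i \,. \]
The first sum has mean at least $|I_j|/(4\phi)$. The coefficients in the second sum are independent of~$x$, so it has mean~$0$. Both sums have variance at most~$n$, and Chebyshev's inequality completes the proof.
\end{proof}

Part~(a) has no analogue in the semi-random model, not even for $d = k = \phi = 1$. Give the $i$-th lightest of $n$ objects the profit $i/n - u_i$, where $u_i$ is uniform on $[0,1]$. If $u_i \leq n^{-1/2}$, then the object is dominated with probability at most $\sum_{\ell \geq 1}(n^{-1/2} - \ell/n)_+ \leq 1/2$. So $\E|\P| \geq \sqrt n/2$.

Finally, we show that for every~$d$ the upper bound is also attained when $\delta$ is much smaller than the radius of~$\S$. Subsets of the unit sphere have $\omega \leq \sqrt n$, so Theorem~\ref{thm.multi}(a) gives $\E|\P| = O((n/\delta^2)^d)$ in the average case.

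\begin{proposition}
\label{prop.sphere}
Let $d$ be fixed, let $n$ be large, and let $2^{-n} \leq \delta \leq 2^{-d-2}$. There are a subset of the unit sphere of~$\R^n$ with minimum distance at least~$\delta$ and linear weights such that $\E|\P| = \Omega((n/\delta^2)^d)$ in the average case.
\end{proposition}
\begin{proof}
The orthogonal projection of a uniform point of the sphere onto a subspace of dimension $d+1$ has density $\psi(z) = a_n(1 - |z|^2)_+^\nu$. Here $\nu = (n-d-3)/2$, and $1 \leq a_n \leq n^{d+1}$ for large~$n$. Let
\[ h = (2^{d+1}\delta)^2 \leq 1/4 \qquad \text{and} \qquad q = a_nh^\nu(h/n)^{d+1} = a_nn^{-d-1}(2^{d+1}\delta)^{n+d-1} \,. \]
Then $q = o(1)$, and $q \geq \delta^{n-1}$ because $\delta \geq 2^{-n}$. So a uniform point lies within distance~$\delta$ of a given point of the sphere with probability at most~$q$.

Draw $N = \lfloor c_0/q \rfloor$ independent uniform points, where $c_0 = c_0(d) > 0$ is small. Let $\S$ consist of those that have no other point within distance~$\delta$. The weight of~$x$ is $-\ip{u_0}{x}$ for a fixed unit vector~$u_0$. Let $u_j = g_j/|g_j|$. With probability at least~$1/2$, the Gram matrix of $u_0, \ldots, u_d$ has all eigenvalues in $[1/2,2]$. Fix such an outcome, and let $E$ be the span of these vectors. A point~$y$ can dominate~$x$ only if the projection of $y - x$ onto~$E$ lies in the cone $\mathcal{C} = \{v \in E : \ip{u_j}{v} \geq 0 \text{ for } j = 0, \ldots, d\}$.

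Let $Z$ be the set of all $z = \sum_j z_ju_j$ with $z_j \geq 1/(4d+4)$ for all~$j$ and $(1 - 1/n)h \leq 1 - |z|^2 \leq h$. This set has volume $\Omega(h/n)$, and $\psi \geq a_nh^\nu/2$ on it. For $z \in Z$ and $v \in \mathcal{C}$ we have $\ip{z}{v} \geq c_1|v|$ with $c_1 = c_1(d) > 0$. Therefore
\[ \int_{\mathcal{C}}\psi(z+v)\,dv \leq a_nh^\nu\int_E e^{-2c_1\nu|v|/h}\,dv = O(q) \,. \]
For small~$c_0$, a point that projects into~$Z$ is thus neither deleted nor dominated with probability at least~$1/2$. The expected number of points that project into~$Z$ is $\Omega(Na_nh^\nu h/n) = \Omega((n/h)^d)$. The set $\S$ was drawn independently of the noise, so some fixed choice of it achieves this bound.
\end{proof}

\section{The Non-linear Case}
\label{sec.nonlinear}

In geometric problems it is natural to perturb the points rather than the edge lengths. There are then far fewer random variables than edges, and the objectives are not linear in them.

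Let $\S$ be a family of simple graphs on a set~$V$ of $m \geq 2$ vertices, with arbitrary weights. For each $j = 1, \ldots, d$ and $v \in V$ the adversary chooses a point $a_{j,v} \in [0,1]^2$. It is moved to $P_{j,v} = a_{j,v} + \sigma g_{j,v}$, where $\sigma \leq 1$ and the $g_{j,v}$ are independent standard Gaussian vectors in the plane. The $j$-th objective is to minimize the total edge length with respect to the points~$P_{j,v}$.

\begin{theorem}
\label{thm.euclid}
If all graphs in~$\S$ have maximum degree at most~$\Delta$, then $\E|\P| \leq m^K\sigma^{-3d}$, where $K$ depends only on $d$ and~$\Delta$.
\end{theorem}

This applies to tours, paths and matchings, with arbitrary side constraints. We derive it from a general bound for profits $p_j(x) = f_{j,x}(g_j)$ as in Lemma~\ref{lem.shift}. This bound does not depend on the number of solutions.

\begin{lemma}
\label{lem.smooth}
Suppose that the functions $f_{j,x} \colon \R^n \to \R$ have gradients of norm at most $B > 0$ and Hessians of norm at most~$L$, and that $\osc_x f_{j,x}(0) \leq R$ for all~$j$. Then, for an absolute constant~$C$,
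\[ \E\big[ |\P| \cdot \mathbf{1}_{\mathcal{G}_\delta} \big] \leq C^d\,\Big( 1 + \frac{(R + B\sqrt n)(B\sqrt n + Ln)}{\delta^2} \Big)^d \,. \]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem.shift} with $\lambda = 1/(B\sqrt n + 2Ln)$. If $\eta = T_{j,x}(\theta)$, then $|\eta - \theta| \leq \lambda B$, and so
\[ \rho_{j,x}(\eta) = \frac{e^{(|\eta|^2 - |\theta|^2)/2}}{\det(I + \lambda\nabla^2f_{j,x}(\theta))} \leq \frac{e^{\lambda B|\eta|}}{(1 - \lambda L)^n} \leq e^{1 + |\eta|/\sqrt n} \,. \]
Furthermore, $f_{j,x}(\eta) - \lambda B^2/2 \leq F_{j,x}(\eta) \leq f_{j,x}(\eta)$, which gives $\osc_x F_{j,x}(\eta) \leq R + 2B|\eta| + B$. The claim follows from $\E|g|^2 = n$, $\E e^{2|g|/\sqrt n} \leq e^4$ and the Cauchy--Schwarz inequality.
\end{proof}

The gradients of two tour lengths can be close only if a few points are in nearly degenerate position. Such outcomes are not rare enough to be ignored. We therefore enumerate the edges at the degenerate points and apply Lemma~\ref{lem.smooth} to the remaining points.

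A \emph{star} consists of an index~$j$, a center $v \in V$, distinct leaves $u_1, \ldots, u_\ell \neq v$ with $1 \leq \ell \leq 2\Delta$, and signs $s_1, \ldots, s_\ell$. There are at most $d(2m)^{2\Delta+1}$ stars. Let $e_i$ be the unit vector pointing from $P_{j,u_i}$ to~$P_{j,v}$, and let $0 < \tau \leq \sigma$. The star is \emph{bad} if $|P_{j,u_i} - P_{j,v}| < \tau$ for some~$i$ or if $|\sum_i s_ie_i| < \tau$.

\begin{lemma}
\label{lem.star}
A star is bad with probability at most $(\Delta + 8)(\tau/\sigma)^{2/3}$.
\end{lemma}
\begin{proof}
Each leaf is within distance~$\tau$ of the center with probability at most $\tau^2/(2\sigma^2)$. For the second condition fix all points except $P_{j,u_1}$. The condition forces $e_1$ to lie within distance $2\tau$ of a fixed unit vector. Let $A = (\sigma/\tau)^{1/3}$. Then either $|P_{j,u_1} - P_{j,v}| > A$, or $P_{j,u_1}$ lies within distance $2\tau A$ of a fixed line. The second event has conditional probability at most $2\tau A/\sigma$. The first has unconditional probability at most $6/A^2$, because $\E|P_{j,u_1} - P_{j,v}|^2 \leq 6$.
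\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.euclid}]
For $W \subseteq V$, partition $\S$ into classes according to the set of edges that meet~$W$. There are at most $m^{\Delta|W|}$ classes. If no bad star is contained in $V \setminus W$, let $N_W$ be the number of solutions that are Pareto optimal within their class. Otherwise let $N_W = 0$. All solutions of a class share their edges at~$W$, so $N_W$ depends only on the points of $V \setminus W$.

We bound $\E N_W$ class by class and ignore the shared edges. Classes with a single solution are trivial. Let $\chi \colon \R^2 \to \R$ be a fixed smooth function with $\chi(z) = |z|$ for $|z| \geq 1$. Define
\[ f_{j,x} = -\sum_{\{u,v\} \in x,\ u,v \notin W} \tau\,\chi\big((P_{j,u} - P_{j,v})/\tau\big) \]
as a function of the at most $2m$ Gaussian variables belonging to~$j$ and $V \setminus W$. As the degrees are bounded, Lemma~\ref{lem.smooth} applies with $R = O(m)$, $B = O(\sigma\sqrt m)$ and $L = O(\sigma^2/\tau)$.

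Suppose that no bad star is contained in $V \setminus W$. Then all distances there are at least~$\tau$, and $-f_{j,x}$ is the true length. Two different graphs $x,y$ of a class differ at some vertex $v \notin W$. They do so in at most $2\Delta$ edges, none of which meets~$W$. The gradient of $f_{j,x} - f_{j,y}$ with respect to $g_{j,v}$ is therefore $\sigma\sum_is_ie_i$ for a star in $V \setminus W$. Hence $\mathcal{G}_{\sigma\tau}$ occurs. Using $\tau \leq \sigma \leq 1$, we obtain
\[ \E N_W \leq m^{\Delta|W|} \cdot O\big((m^2/\tau^3)^d\big) \,. \]

For a family $\mathcal{F}$ of vertex-disjoint stars let $W(\mathcal{F})$ be its vertex set. For almost every outcome there is a maximal, possibly empty, family of vertex-disjoint bad stars, and it satisfies $|\P| \leq N_{W(\mathcal{F})}$. Thus
\[ |\P| \leq \sum_{\mathcal{F}} \IND{\text{all stars of $\mathcal{F}$ are bad}} \cdot N_{W(\mathcal{F})} \,. \]
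For fixed~$\mathcal{F}$, the events that its stars are bad and the variable $N_{W(\mathcal{F})}$ are mutually independent. A family of $s$ stars has at most $(2\Delta+1)s$ vertices. With Lemma~\ref{lem.star} we get
\[ \E|\P| \leq O\big((m^2/\tau^3)^d\big) \cdot \sum_{s \geq 0}\Big( d(2m)^{2\Delta+1} \cdot (\Delta+8)(\tau/\sigma)^{2/3} \cdot m^{\Delta(2\Delta+1)} \Big)^s \,. \]
Choose $\tau = \sigma m^{-K'}$, where $K' = K'(d,\Delta)$ is so large that the last bracket is at most~$1/2$.
\end{proof}

For linear profits, the distance between two gradients equals the standard deviation of the profit difference. For non-linear profits, a lower bound on these standard deviations is not enough, even for quadratic functions.

\begin{proposition}
There are instances with $d = 1$ and $p(x) = \mu(x) - \ip{g}{x}^2$, where $\S \subseteq \{-1,0,1\}^n$ and $0 \leq \mu \leq 1$, such that all differences $p(x) - p(y)$ with $x \neq y$ have variance at least~$2$ and $\E|\P| = \Omega(2^{n/2})$.
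\end{proposition}
\begin{proof}
Let $\S$ contain one vector from each pair $\pm x$ of non-zero vectors in $\{-1,0,1\}^n$. The variance of $p(x) - p(y)$ is $2\|xx^{T} - yy^{T}\|_F^2 \geq 2$. Let $M = \lfloor 2^{n/2} \rfloor$. Color the solutions independently and uniformly with $1, \ldots, M$. Order them by color, and let $\mu(x) = i/M$ for solutions of color~$i$.

With probability at least $1/2$ we have $\|g\|_1 \leq 2n$. For large~$n$, some half-open interval of length $M^{-1/2}$ then contains $M+1$ of the $2^n$ subset sums of~$g$, which are almost surely distinct. Subtracting the smallest of them from the others yields $M$ different solutions with $\ip{g}{x}^2 < 1/M$. Each color appears among these with probability at least $1 - 1/e$. If color~$i$ appears, then its most profitable solution has profit greater than $(i-1)/M$ and is Pareto optimal. So some fixed coloring gives $\E|\P| = \Omega(M)$.
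\end{proof}

\begin{thebibliography}{BGRR14}

\bibitem[BFS24]{BFS24}
Alexandre Belloni, Ethan~X. Fang, and Shuting Shen.
\newblock Anti-concentration inequalities for the difference of maxima of Gaussian random vectors.
\newblock arXiv:2408.13348.

\bibitem[BGRR14]{BGRR14}
Tobias Brunsch, Navin Goyal, Luis Rademacher, and Heiko R\"oglin.
\newblock Lower bounds for the average and smoothed number of Pareto-optima.
\newblock {\em Theory of Computing}, 10(10):237--256, 2014.

\bibitem[BKST78]{BKST78}
Jon~L. Bentley, H.~T. Kung, Mario Schkolnick, and Clark~D. Thompson.
\newblock On the average number of maxima in a set of vectors and applications.
\newblock {\em Journal of the ACM}, 25(4):536--543, 1978.

\bibitem[BR10]{BR10}
Tobias Brunsch and Heiko R\"oglin.
\newblock Lower bounds for the smoothed number of Pareto optimal solutions.
\newblock arXiv:1012.1163.

\bibitem[BR15]{BR15}
Tobias Brunsch and Heiko R\"oglin.
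\newblock Improved smoothed analysis of multiobjective optimization.
\newblock {\em Journal of the ACM}, 62(1), 2015.

\bibitem[BRV07]{BRV07}
Ren\'e Beier, Heiko R\"oglin, and Berthold V\"ocking.
\newblock The smoothed number of Pareto optimal solutions in bicriteria integer optimization.
\newblock In {\em Proc. of IPCO}, pages 53--67, 2007.

\bibitem[BV04]{BV04}
Ren\'e Beier and Berthold V\"ocking.
\newblock Random knapsack in expected polynomial time.
\newblock {\em Journal of Computer and System Sciences}, 69(3):306--329, 2004.

\bibitem[FKP18]{FKP18}
Michael Falk, Amir Khorrami, and Simone~A. Padoan.
\newblock Records for some stationary dependent sequences.
\newblock arXiv:1807.00337.

\bibitem[GR11]{GR11}
Navin Goyal and Luis Rademacher.
\newblock Lower bounds for the average and smoothed number of Pareto optima.
\newblock arXiv:1107.3876.

\bibitem[LT91]{LT91}
Michel Ledoux and Michel Talagrand.
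\newblock {\em Probability in Banach Spaces}.
\newblock Springer, 1991.

\bibitem[MO12]{MO12}
Ankur Moitra and Ryan O'Donnell.
\newblock Pareto optimal solutions for smoothed analysts.
\newblock {\em SIAM Journal on Computing}, 41(5):1266--1284, 2012.

\bibitem[Mor65]{Mor65}
Jean-Jacques Moreau.
\newblock Proximit\'e et dualit\'e dans un espace hilbertien.
\newblock {\em Bulletin de la Soci\'et\'e Math\'ematique de France}, 93:273--299, 1965.

\bibitem[Ota26]{Ota26}
Hirofumi Ota.
\newblock Sharp bounds for near-maximizers of Gaussian processes.
\newblock arXiv:2611.16233.

\bibitem[RR17]{RR17}
Heiko R\"oglin and Clemens R\"osner.
\newblock The smoothed number of Pareto-optimal solutions in non-integer bicriteria optimization.
\newblock In {\em Proc. of TAMC}, 2017.

\bibitem[RT09]{RT09}
Heiko R\"oglin and Shang-Hua Teng.
\newblock Smoothed analysis of multiobjective optimization.
\newblock In {\em Proc. of FOCS}, pages 681--690, 2009.

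\bibitem[Sau72]{Sau72}
Norbert Sauer.
\newblock On the density of families of sets.
\newblock {\em Journal of Combinatorial Theory, Series A}, 13(1):145--147, 1972.

\bibitem[She26]{Shen26}
Shuting Shen.
\newblock Near-optimal clusters in dependent Gaussian vectors.
\newblock arXiv:2612.44832.

\bibitem[ST04]{ST04}
Daniel~A. Spielman and Shang-Hua Teng.
\newblock Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time.
\newblock {\em Journal of the ACM}, 51(3):385--463, 2004.

\end{thebibliography}

\end{document}
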